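\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\def\HS{{\cal H}}
\def\F{{\cal F}}
\def\ep{\varepsilon}
\def\Uh{\hat U}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cp}{cap}

\begin{document}

\title{Exactly Consistent Histories\\ near Approximately Consistent Ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rules of consistent quantum reasoning apply to exactly consistent families
of histories, while decoherence usually supplies only approximate ones. Dowker
and Kent, and after them Griffiths, suggested that a small change of the
projectors closes this gap. We prove that it does, with no assumption about the
dynamics and no change in the Hilbert space or the initial state. Let $\ep$ be
the total interference in a family of $N$ histories in dimension $d$. For
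Griffiths' consistency functional there is an exactly consistent family at mean
square distance at most $C(\ep+1/d)$, where $C$ depends only on $N$. The power
of $\ep$ is optimal. The same bound holds for every other initial density
matrix, with a constant which grows as that matrix approaches the maximally
mixed one. An example shows that this growth is unavoidable, so the suggestion
fails if it is required to hold uniformly over all states. In infinite
dimension the bound is $25\ep$, for every state and every $N$. For a pure state
with small normalized interference, the change can be made small in operator
norm and leaves every probability unaltered.
\end{abstract}

\section{Introduction}

Thirty years after Griffiths \cite{gr95} set out rules for reasoning about a
closed quantum system, one step in applying them to the everyday world still
rests on a plausibility argument. The rules assign probabilities only within a
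framework, a family of histories for which every interference term is exactly
zero \cite{gr84,gr95}. In the families which describe pointers and hydrodynamic
variables \cite{gmh,om}, these terms are small but do not vanish. Taken
literally, the rules say nothing about such families.

Dowker and Kent \cite{dk} argued, by counting parameters and equations, that an
exactly consistent family should lie near a generic approximately consistent
one. In Sec.~V\,D of \cite{gr95} Griffiths adopts this idea and appeals to the
continuity of his consistency functional. Neither argument gives a usable
estimate. Real equations may lack nearby solutions however many unknowns they
contain. Continuity and compactness do settle the matter for one fixed state in
one fixed finite dimension, but they do not say how small the interference must
be. Since interference is normally made small by making the system large
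\cite{srs,gu}, what is needed is a bound which survives as the dimension grows.
The purpose of this paper is to prove such a bound.

Several authors have come at the problem from different sides. McElwaine
\cite{mc} related the criterion of Dowker and Halliwell \cite{dh} to sphere
packing, bounded the violation of probability sum rules, and showed that some
common criteria are insufficient when the number of histories is unrestricted.
Halliwell \cite{hal} obtained exact decoherence in particular models by
replacing position and momentum with commuting operators. The closest general
theorem known to us is that of Fr\"ohlich and Schubnel \cite[Theorem 4.1]{fs}.
They construct a nearby consistent family when each projector almost commutes,
in operator norm, with the operators representing the later events. That
hypothesis makes interference small for all initial states at once, and is much
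stronger than approximate consistency. More recently Strasberg, Schindler, Wang
and Winter \cite{ssww} have studied, for random histories and a pure state, how
well the branch vectors can be approximated by orthogonal records. Lesniewski
\cite{les} obtains exact consistency in the limit of infinitely many recording
events.

Here we assume only that the interference terms are small, and we construct the
new projectors themselves. The main difficulty lies with mixed states, which
include Griffiths' own functional. Purifying the state does not help, because
the new projectors must act on the original space. The method is to set aside a
small part of that space and use it to produce interference of the opposite
sign. Setting it aside creates new interference of comparable size, and the
central step is to show that this side effect can be controlled.

The results are stated in Sec.~\ref{s2}. Section~\ref{s3} shows how
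interference is cancelled, and Sec.~\ref{s4} how the necessary room is found.
The proofs are completed in Sec.~\ref{s5}. Examples, including those which show
the limits of the theorems, are in Sec.~\ref{s6}, and Sec.~\ref{s7} lists what
remains open.

\section{Approximate and Exact Consistency}
\label{s2}

\subsection{Families and Functionals}

Let $\HS$ have dimension $d$, finite unless stated otherwise. We use one symbol
for a subspace and its projector. The operator, trace and Hilbert--Schmidt norms
are $\|\cdot\|_\infty$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

A {\it family} $\F$ consists of a decomposition of the identity into orthogonal
Heisenberg projectors $P^k_a$, $a=1,\ldots,m_k$, at each of $n$ times. We take
$m_k\geq2$ and allow zero projectors. A history is a word
$\alpha=\alpha_1\cdots\alpha_n$, and there are $N=m_1\cdots m_n$ of them. For a
word $\gamma$ on the consecutive times $j,\ldots,k$, put
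$K_\gamma=P^k_{\gamma_k}\cdots P^j_{\gamma_j}$, with $K_\gamma=I$ for the empty
word. Summing over all words on a fixed interval of times gives
\begin{equation}
 \sum_\gamma K_\gamma=\sum_\gamma K_\gamma^\dagger K_\gamma
 =\sum_\gamma K_\gamma K_\gamma^\dagger=I .
\label{sums}
\end{equation}
Given a density matrix $\rho$, define
\begin{equation}
 D(\alpha,\beta)=\Tr(K_\alpha\rho K_\beta^\dagger),\qquad
 \ep=\sum_{\alpha\neq\beta}|D(\alpha,\beta)| .
\end{equation}
The family is {\it consistent} if $\ep=0$. For $\rho=I/d$, which we call the
{\it uniform case}, $D$ is the consistency functional of \cite{gr95} divided by
$d$. Every other $\rho$ belongs to the {\it nonuniform case}, where $D$ is the
decoherence functional of \cite{gmh}. The Dowker--Halliwell condition
$|D(\alpha,\beta)|^2\leq\theta^2D(\alpha,\alpha)D(\beta,\beta)$, for
$\alpha\ne\beta$, implies $\ep\leq(N-1)\theta$.

Let $\Delta$ be the matrix $D$ with its diagonal set to zero. For such Hermitian
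matrices we use the real inner product
$\langle\lambda,\Delta\rangle=\sum\lambda(\alpha,\beta)^*\Delta(\alpha,\beta)$
and its norm $|\Delta|$. Thus $|\Delta|\leq\ep\leq N|\Delta|$.

The {\it branches} of the family are the operators
$A_\alpha=K_\alpha\rho^{1/2}$. We collect them in an array $A$, with
$\|A\|^2=\sum_\alpha\|A_\alpha\|_2^2$. Then $D$ is the Gram matrix of $A$. The
{\it distance} $\delta$ from $\F$ to a family $\F'$ with the same times and
labels is given by
\begin{equation}
 \delta^2=\|A'-A\|^2
 =\sum_\alpha\Tr\big[(K'_\alpha-K_\alpha)\rho(K'_\alpha-K_\alpha)^\dagger\big]
 \leq4 .
\end{equation}
This is the many-time version of a distance used in stability theorems for a
single measurement \cite{dls}. By (\ref{sums}) and the Cauchy--Schwarz
inequality it controls both the probabilities and the projectors at each time:
\begin{equation}
 \sum_\alpha|D'(\alpha,\alpha)-D(\alpha,\alpha)|\leq2\delta,\qquad
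 \sum_a\Tr\big[\rho(P'^k_a-P^k_a)^2\big]\leq N\delta^2 .
\label{control}
\end{equation}

Three elementary facts will be used repeatedly.
\begin{enumerate}
\item The map $\Psi\mapsto(K_\alpha\Psi)_\alpha$ preserves norms, by
(\ref{sums}).
\item The linear map $\rho\mapsto D$ preserves positivity and trace. Hence
adding a Hermitian $X$ to $\rho$ changes $\Delta$ by at most $\|X\|_1$ in the
norm $|\cdot|$.
\item For a direct sum of families on orthogonal subspaces $V_i$, the functional
is the sum of the functionals computed with the compressions $V_i\rho V_i$.
This holds whether or not $\rho$ commutes with the $V_i$.
\end{enumerate}
The {\it trivial} family, with $P^k_1=I$ at every time, is consistent for every
state.

\subsection{Statement of the Results}

In the nonuniform case let
\begin{equation}
 \eta=\min_{c\in\mathbb R}\|\rho-cI\|_1\in(0,1].
\end{equation}
It lies between $\frac12\|\rho-I/d\|_1$ and $\|\rho-I/d\|_1$. In all three
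theorems the new family acts on the same space, has the same times and labels,
and is consistent for the same $\rho$.

\begin{theorem}
\label{t1}
There is a constant $C$, depending only on $N$, such that every family is at
distance $\delta$ from a consistent family, where
\begin{equation}
 \delta^2\leq C\,(\ep+1/d)\quad\hbox{if }\rho=I/d,\qquad
 \delta^2\leq C\,\eta^{-5}(\ep+1/d)\quad\hbox{otherwise}.
\end{equation}
\end{theorem}

\begin{theorem}
\label{t2}
If $\HS$ is separable and infinite dimensional, then for every $\rho$ and every
family there is a consistent family with $\delta^2\leq25\,\ep$.
\end{theorem}

\begin{theorem}
\label{t3}
Let $\rho=|\psi\rangle\langle\psi|$, in any dimension. Let $Q$ be the Gram
matrix of the nonzero vectors $K_\alpha\psi$, after normalization, and suppose
$\theta=\|Q-I\|_\infty<1/6$. Then there are unitaries $R_k$ with
$\|R_k-I\|_\infty\leq12\theta$ such that the projectors $R_kP^k_aR_k^\dagger$
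form a consistent family in which each history $\alpha$ has probability exactly
$D(\alpha,\alpha)$.
\end{theorem}

Theorem~\ref{t1} is the main result. Section~\ref{s6} shows that its power of
$\ep$ cannot be improved, that $\delta$ cannot be replaced by the operator norm,
and that a negative power of $\eta$ is needed.

\section{Cancelling Interference}
\label{s3}

\subsection{Sum Rules}

Two distinct histories can be written in just one way as
\begin{equation}
 \alpha=\gamma\mu\phi,\qquad\beta=\gamma\nu\phi,
\end{equation}
where $\mu$ and $\nu$ differ in their first letters and also in their last
letters. The common past $\gamma$ and common future $\phi$ may be empty. Because
the last letters differ, (\ref{sums}) gives
\begin{equation}
 \sum_\phi D(\gamma\mu\phi,\gamma\nu\phi)
 =\Tr(K_{\gamma\mu}\rho K_{\gamma\nu}^\dagger)=0 .
\label{rule1}
\end{equation}
Because the first letters differ, in the uniform case we also have
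\begin{equation}
 \sum_\gamma D(\gamma\mu\phi,\gamma\nu\phi)
 =d^{-1}\Tr(K_{\mu\phi}K_{\nu\phi}^\dagger)=0 .
\label{rule2}
\end{equation}
Let ${\bf1}$ denote the word $1\cdots1$ of the appropriate length, possibly
zero. Call the pair $\{\alpha,\beta\}$ {\it free} if $\phi\neq{\bf1}$ and, in
the uniform case, also $\gamma\neq{\bf1}$. By the sum rules, {\it a family is
consistent as soon as $D$ vanishes on its free pairs.}

\subsection{Two-Path Interferometers}

We first define a measure of how much interference a subspace can supply. Let
$V$ have dimension $v$, and let the compression of the state to $V$ have
eigenvalues $p_1\geq\cdots\geq p_v$. For $i\leq v/2$ put $g_i=p_i-p_{v+1-i}$ in
the nonuniform case and $g_i=1/d$ in the uniform case. For $i>v/2$ put $g_i=0$.
The $g_i$ are nonincreasing. The {\it capacity} of $V$ is
\begin{equation}
 \cp(V)=\sum_ig_i=
 \begin{cases}
 \min_c\|V\rho V-cV\|_1&\hbox{(nonuniform case)},\\
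 \lfloor v/2\rfloor/d&\hbox{(uniform case)}.
 \end{cases}
\label{cap}
\end{equation}
The minimum is attained at a median eigenvalue. Formula (\ref{cap}) shows that,
in the nonuniform case, adding a Hermitian $X$ to the state changes the
capacities of mutually orthogonal subspaces by at most $\|X\|_1$ in total. A
two-dimensional subspace will be called a {\it plane}.

\begin{lemma}
\label{l1}
Let $V$ and the planes $G_1,\ldots,G_L$ be mutually orthogonal. Let a family on
$V$ have total interference $\ep_V$, computed with $V\rho V$. If
\begin{equation}
 \sum_i\cp(G_i)\geq2\ep_V+\tfrac12N^2\max_i\cp(G_i),
\label{enough}
\end{equation}
then this family is a direct summand of a consistent family on $\HS$.
\end{lemma}

\begin{proof}
Take a free pair $\{\gamma\mu\phi,\gamma\nu\phi\}$ and a plane. We build a
Mach--Zehnder interferometer in the plane whose two arms are $\mu$ and $\nu$.
Let $|0\rangle,|1\rangle$ be eigenvectors of the compressed state, with
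eigenvalues $p\geq p'$. Let $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$, and let
$|o\rangle,|o'\rangle$ be any orthonormal basis of the plane. Put
$\gamma'=\gamma$ in the nonuniform case and $\gamma'={\bf1}$ in the uniform
case. Assign labels as follows.
\begin{itemize}
\item At the times of $\gamma$, the vectors $|0\rangle,|1\rangle$ carry the
letters of $\gamma,\gamma'$.
\item At the times of $\mu$, the vectors $|+\rangle,|-\rangle$ carry the letters
of $\mu,\nu$.
\item At the times of $\phi$, the vectors $|o\rangle,|o'\rangle$ carry the
letters of $\phi,{\bf1}$.
\end{itemize}
At each time, the projector for a label is the projector onto the span of the
vectors carrying it. Set $z=\frac12\langle o|+\rangle\langle-|o\rangle$, which
can be any complex number with $|z|\leq1/4$. Apart from complex conjugates, the
only contributions to $\Delta$ are
\begin{equation}
\begin{array}{rlrl}
 pz&\hbox{at }(\gamma\mu\phi,\gamma\nu\phi),\qquad&
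 -pz&\hbox{at }(\gamma\mu{\bf1},\gamma\nu{\bf1}),\\
 -p'z&\hbox{at }(\gamma'\mu\phi,\gamma'\nu\phi),\qquad&
 p'z&\hbox{at }(\gamma'\mu{\bf1},\gamma'\nu{\bf1}).
\end{array}
\end{equation}
In both cases the plane adds $z$ times its capacity at the chosen free pair, and
nothing at any other free pair.

Now allot planes to each free pair $\{\alpha,\beta\}$ until their capacities sum
to at least $4|\Delta(\alpha,\beta)|$, with $\Delta$ that of the family on $V$.
There are fewer than $N^2/2$ pairs, so (\ref{enough}) ensures that the planes do
not run out. Choose the numbers $z$ to cancel $\Delta(\alpha,\beta)$, and use
the trivial family on the rest of $\HS$. The functional of the direct sum
vanishes on all free pairs, so the direct sum is consistent.
\end{proof}

The nonuniform version of this proof also applies when $d=\infty$.

\section{Making Room}
\label{s4}

\subsection{Classical Analogy}

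Lemma~\ref{l1} requires planes which the family leaves undisturbed, and in
general there are none. Imagine a random walk in which some sites are made
absorbing, with more added at each step. A walker who has avoided these sites
behaves as before. One who is caught stays caught, and we report the label 1 for
him from then on. His record is an initial piece of an ordinary record, followed
by a string of 1's. The sites which were absorbing from the start can be used
for another purpose.

In the quantum version the absorbing sets are subspaces. They must increase with
time, and each must be compatible with the projectors at its own time. Under
these two conditions their effect on $D$ turns out to be linear.

\subsection{Traps}

Consider a family on a subspace $V$, and an operator $\Psi$ with range in $V$.
In this section $\rho=\Psi\Psi^\dagger$ need not have unit trace, and
\begin{equation}
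 A_\alpha=K_\alpha\Psi,\qquad\sigma=\sum_\alpha A_\alpha A_\alpha^\dagger .
\end{equation}
A {\it trap} is a chain of subspaces $U_0\subset U_1\subset\cdots\subset
U_n\subset V$ such that, for $k\geq1$, $U_k$ commutes with every $P^k_a$.

We shall need to apply a trap with a {\it strength} $f\in(0,1]$. This is done by
a dilation of Naimark's type. If $f<1$, take an isometric copy
$y\mapsto\bar y$ of $U_n$ orthogonal to $V$, let $\hat V$ be the sum of $V$ and
this copy, and put
\begin{equation}
 \Uh_k=\{\sqrt f\,y+\sqrt{1-f}\,\bar y:\ y\in U_k\}.
\end{equation}
If $f=1$, put $\hat V=V$ and $\Uh_k=U_k$; no copy is needed. In either case the
$\Uh_k$ increase with $k$, and $V\Uh_kV=fU_k$.

\begin{lemma}
\label{l2}
Let $u=f\Tr(U_n\sigma)$. There is a family on $V'=\hat V\ominus\Uh_0$ whose
branches $A'_\alpha=K'_\alpha V'\Psi$ have the following properties.

(a) $A'=(I-\Uh_n)A+B$, where every $B_\alpha$ has range in $\Uh_n$, and
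\begin{equation}
 \|B\|^2+\Tr(\Uh_0\rho)=u,\qquad
 \|A'-A\|^2\leq4u,\qquad|\Delta'-\Delta|\leq2u .
\label{small}
\end{equation}

(b) Let $\lambda$ be a Hermitian $N\times N$ matrix with zero diagonal and
$|\lambda|\leq1$. There are Hermitian operators $Z_1,\ldots,Z_n$ on $V$,
independent of the trap and of $f$, such that $Z_k$ commutes with every $P^k_a$
and
\begin{equation}
 \langle\lambda,\Delta'-\Delta\rangle=f\sum_{k=1}^n\Tr(U_kZ_k),\qquad
 |\Tr Z_k|\leq2N|\Delta| .
\label{linear}
\end{equation}
\end{lemma}

\begin{proof}
The operator $V(I-\Uh_k)V=V-fU_k$ commutes with the $P^k_a$. Hence, for fixed
$k$, the subspaces $(I-\Uh_k)P^k_aV$ are mutually orthogonal, and they lie in
$V'$. For $a\neq1$ let $P'^k_a$ project onto the $a$th of them, and let $P'^k_1$
project onto the rest of $V'$. Then
\begin{equation}
 P'^k_a(I-\Uh_k)y=(I-\Uh_k)P^k_ay\qquad(y\in V),
\end{equation}
and the whole of $\Uh_k\ominus\Uh_0$ has label 1 at time $k$. Use the splitting
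$I-\Uh_{k-1}=(I-\Uh_k)+(\Uh_k-\Uh_{k-1})$ at each time in turn. The result is
$A'=(I-\Uh_n)A+B$, with
\begin{equation}
 B_\alpha=\sum_{k:\ \alpha_k=\cdots=\alpha_n=1}
 (\Uh_k-\Uh_{k-1})K_{\alpha_1\cdots\alpha_{k-1}}\Psi .
\label{B}
\end{equation}
Since $\|\Uh_nA\|^2=u$ and $\|A'\|^2=\Tr\rho-\Tr(\Uh_0\rho)$, the equality in
(\ref{small}) follows. Next, $A'-A=B-\Uh_nA$ has norm at most $2\sqrt u$.
Finally, $D'-D$ is the Gram matrix of $B$ minus that of $\Uh_nA$. Both are
positive and have trace at most $u$. This proves (a).

For (b), define Hermitian operators
\begin{equation}
 Y_k=\sum_{\gamma,\gamma'}\lambda(\gamma{\bf1},\gamma'{\bf1})^*\,
 K_\gamma\rho K_{\gamma'}^\dagger ,
\end{equation}
where $\gamma,\gamma'$ run over words on the first $k$ times. Only
$\gamma\neq\gamma'$ contributes, so $Y_0=0$. By (\ref{sums}),
$\Tr(K_\gamma\rho K_{\gamma'}^\dagger)=\sum_{\phi,\phi'}
D(\gamma\phi,\gamma'\phi')$, and therefore $|\Tr Y_k|\leq N|\Delta|$. The
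projectors $I-\Uh_n$ and $\Uh_k-\Uh_{k-1}$ are mutually orthogonal, so (\ref{B})
gives
\begin{align}
 \langle\lambda,\Delta'-\Delta\rangle
 &=-f\Tr(U_nY_n)+f\sum_{k=1}^n\Tr[(U_k-U_{k-1})Y_{k-1}]\nonumber\\
 &=f\sum_{k=1}^n\Tr[U_k(Y_{k-1}-Y_k)] .
\end{align}
As $U_k$ commutes with the $P^k_a$, we may take
$Z_k=\sum_aP^k_a(Y_{k-1}-Y_k)P^k_a$.
\end{proof}

\subsection{Choosing a Trap}

Let $0\leq k\leq n$, and let $E\subset V$ be a subspace, which for $k\geq1$ is
required to commute with the $P^k_a$. The trap {\it generated by $E$ at time $k$}
has $U_j=0$ for $j<k$, $U_k=E$, and $U_j=\bigoplus_aP^j_aU_{j-1}$ for $j>k$. Its
last member is spanned by the subspaces $K_\phi E$, where $\phi$ runs over the
words on the times after $k$. There are at most $N$ such words.

Let $M\geq0$ have eigenvalues $e_1(M)\geq e_2(M)\geq\cdots$, continued by zeros.
Requiring every $K_\phi E$ to be orthogonal to the first $l$ eigenvectors of $M$
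imposes at most $Nl$ linear conditions on the vectors of $E$. When they hold,
\begin{equation}
 \Tr(U_nM)\leq N\,(\dim E)\,e_{l+1}(M).
\label{avoid}
\end{equation}

The next lemma is the central step. It says that there is always a small trap
which either reduces the interference in a prescribed direction, or frees a
plane whose capacity outweighs any increase.

\begin{lemma}
\label{l3}
Let $b,\tau>0$. Let $\omega\geq0$ be an operator on $V$ with $\Tr\omega\leq3$.
Let each $Z_k$ be Hermitian, commute with the $P^k_a$, and satisfy
$|\Tr Z_k|\leq\tau$. If
\begin{equation}
 b\,\cp(V)>8N^2(3N^3)^n\tau ,
\label{hyp}
\end{equation}
then there is a trap with $1\leq\dim U_n\leq2N$, with $U_0$ either zero or a
plane, and with
\begin{equation}
 \sum_{k=1}^n\Tr(U_kZ_k)-b\,\cp(U_0)\leq-\tau\Tr(U_n\omega).
\label{good}
\end{equation}
\end{lemma}

\begin{proof}
Suppose there is no such trap. Put
\begin{equation}
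 M_k=\tau\omega+\sum_{j>k}(Z_j^2)^{1/2},\qquad s_k=\Tr M_k .
\end{equation}
For any trap, $\sum_{j>k}\Tr(U_jZ_j)+\tau\Tr(U_n\omega)\leq\Tr(U_nM_k)$.

Fix $k\geq1$ and a label $a$. Let $z_1\geq z_2\geq\cdots$ be the moduli of the
negative eigenvalues of $Z_k$ on the subspace $P^k_a$, continued by zeros.
Suppose $z_{Nl+1}>0$. The span of the first $Nl+1$ of the corresponding
eigenvectors contains a unit vector $y$ satisfying the $Nl$ conditions which
lead to (\ref{avoid}) for $M_k$. It obeys $\langle y|Z_k|y\rangle\leq-z_{Nl+1}$.
The trap generated by $y$ at time $k$ does not satisfy (\ref{good}), so
\begin{equation}
 z_{Nl+1}\leq Ne_{l+1}(M_k).
\end{equation}
This is also true when $z_{Nl+1}=0$. Summing over $l\geq0$, we find
$\sum_iz_i\leq N\sum_lz_{Nl+1}\leq N^2s_k$. There are at most $N$ labels, so
$\|Z_k\|_1\leq\tau+2N^3s_k$. Hence $s_{k-1}+\tau\leq3N^3(s_k+\tau)$. Since
$s_n\leq3\tau$,
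\begin{equation}
 s_0\leq4(3N^3)^n\tau .
\label{s0}
\end{equation}

Now take an eigenbasis of $\rho$ on $V$, in decreasing order of eigenvalues, and
suppose $Nl+1\leq\frac12\dim V$. Choose one unit vector in the span of the first
$Nl+1$ basis vectors and another in the span of the last $Nl+1$, both satisfying
the conditions for $M_0$. They span a plane of capacity at least $g_{Nl+1}$. The
trap generated by this plane at time 0 does not satisfy (\ref{good}), so
\begin{equation}
 b\,g_{Nl+1}\leq2Ne_{l+1}(M_0).
\end{equation}
For larger $l$ the left side is zero. Summing as before gives
$b\,\cp(V)\leq2N^2s_0$, which with (\ref{s0}) contradicts (\ref{hyp}).
\end{proof}

The sum over $l$ compares the operators on all scales of their spectra at once.
This is why nothing need be assumed about the size of the eigenvalues of $\rho$
or the ranks of the projectors.

\section{Construction of Consistent Families}
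\label{s5}

\subsection{Finite Dimension}

We prove Theorem~\ref{t1} by applying traps one after another until
Lemma~\ref{l1} can be used. The iteration is a greedy descent with a limited
step size, in the spirit of Frank and Wolfe \cite{fw}. In the uniform case set
$\eta=1/2$ for the duration of the proof. Define
\begin{equation}
 b=\frac1{6N^2},\quad
 \tau=\frac{b\eta}{20N^2(3N^3)^n},\quad
 x=\Big\lceil\frac{40N}{\tau^2}\Big\rceil,\quad
 h=\ep+\frac{8N^2x}d .
\label{const}
\end{equation}
We shall find a consistent family with
\begin{equation}
 \delta^2\leq4h/\tau^3 .
\label{goal}
\end{equation}
Since $n\leq\log_2N$, this proves the theorem. If $h>\tau^3$ the trivial family
satisfies (\ref{goal}), so assume $h\leq\tau^3$. In particular $x\leq d/4$.

\paragraph{A reserve of dimensions.}
In the nonuniform case we need a subspace $S$ from which to take copies. Let
$\sigma$ be that of the original family, and put $l=\lfloor d/(4N)\rfloor$, so
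that $e_{l+1}(\sigma)\leq4N/d$. The $\lceil d/2\rceil$ smallest eigenvalues of
$\rho$ are at most $2/d$. Within the span of their eigenvectors, choose $S$ of
dimension $x$ satisfying the $Nl\leq d/4$ conditions which lead to (\ref{avoid})
for $\sigma$. Apply, with $f=1$, the trap generated by $S$ at time 0. It has
$u\leq4N^2x/d$, and yields a family on $S^\perp$. In the uniform case put $S=0$
and keep the original family.

In both cases let $A^0$ and $\Delta^0$ refer to the resulting family, and set
\begin{equation}
 \Psi=(I-S)\rho^{1/2},\qquad\rho_0=\Psi\Psi^\dagger,\qquad
 \sigma^0=\sum_\alpha A^0_\alpha A^{0\dagger}_\alpha .
\end{equation}
From (\ref{small}) and $\|\rho S\|_1\leq2x/d$ we obtain
\begin{equation}
 |\Delta^0|\leq h,\quad\|A^0-A^{\rm orig}\|^2\leq2h,\quad
 \|\rho-\rho_0\|_1\leq h,\quad\Tr(S\rho)\leq h .
\label{start}
\end{equation}

\paragraph{The iteration.}
At each stage there is a decomposition $\HS=V\oplus G\oplus S'$. The space $V$
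carries the current family, $G$ is an orthogonal sum of planes, and
$S'\subset S$ is the unused reserve. Initially $V=S^\perp$, $G=0$ and $S'=S$.
The current $A$, $\Delta$ and $\sigma$ are computed from $V\Psi$, and capacities
from $\rho_0$. Let $\Gamma$ be the sum of the capacities of the planes, and put
\begin{equation}
 F=\sqrt{|\Delta|^2+h^2},\qquad\Phi=F-b\,\Gamma .
\end{equation}
Initially $0<\Phi\leq2h$. We stop when $\Phi\leq0$.

While $\Phi>0$, take $\lambda=\Delta/F$, the operators $Z_k$ of
Lemma~\ref{l2}, and
\begin{equation}
 \omega=\sigma+V\sigma^0V+V/d ,
\end{equation}
which has trace at most 3. Choose a trap by Lemma~\ref{l3}, and apply it with
the largest $f\leq1$ for which its {\it cost}
\begin{equation}
 \kappa=f\Tr(U_n\omega)
\end{equation}
is at most $\tau h/4$. If $f<1$, take the copy of $U_n$ out of $S'$. Replace $V$
by $V'$, and add $\Uh_0$ to $G$. Because $S'\Psi=0$, we have $V'V\Psi=V'\Psi$,
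so the new branches have the required form. For the same reason $\Gamma$
increases by $f\cp(U_0)$. In the uniform case $\omega=3V/d$ and
$\Tr(U_n\omega)\leq6N/d\leq\tau h/4$, so there $f$ is always 1.

We first record the effect of a step, and then check that it can always be taken.
Concavity of the square root, with (\ref{small}), (\ref{linear}) and
(\ref{good}), gives
\begin{align}
 \Phi'-\Phi&\leq\langle\lambda,\Delta'-\Delta\rangle
 +\frac{|\Delta'-\Delta|^2}{2h}-bf\cp(U_0)\nonumber\\
 &\leq-\tau\kappa+\frac{2\kappa^2}h\leq-\frac{\tau\kappa}2 .
\label{descent}
\end{align}
Since $S'A^0=0$, we have $\|\Uh_nA^0\|^2=f\Tr(U_n\sigma^0)$, and so
\begin{align}
 \|A'-A^0\|^2&=\|(I-\Uh_n)(A-A^0)\|^2+\|B-\Uh_nA^0\|^2\nonumber\\
 &\leq\|A-A^0\|^2+2\kappa .
\end{align}
Let $w$ be the total cost so far. By (\ref{descent}), $w<4h/\tau$ whenever
$\Phi>0$. Thus at every stage, including the last,
\begin{equation}
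\begin{gathered}
 w\leq5h/\tau\leq5\tau^2,\qquad|\Delta|\leq h+2w,\\
 \Tr(G\rho_0)\leq w,\qquad\|A-A^0\|^2\leq2w .
\end{gathered}
\label{book}
\end{equation}

\paragraph{Each step is possible.}
A step with $f<1$ costs exactly $\tau h/4$, so there are at most $20/\tau^2$
such steps. Each uses at most $2N$ dimensions of the reserve, which therefore
suffices. A step with $f=1$ costs at least $(\dim U_n)/d$. It follows that
$\dim G\leq wd+x$, and hence
\begin{equation}
 d-\dim V\leq wd+2x\leq6\tau^2d .
\label{codim}
\end{equation}

The trace hypothesis of Lemma~\ref{l3} holds because
$|\Tr Z_k|\leq2N(h+2w)\leq22N\tau^2\leq\tau$. By the choice of $\tau$,
hypothesis (\ref{hyp}) holds if $\cp(V)\geq\eta/2$. In the uniform case this is
immediate from (\ref{cap}) and (\ref{codim}). In the nonuniform case let $c$ be
a median eigenvalue of $V\rho_0V$ on $V$, so that $0\leq c\leq2/\dim V\leq4/d$.
Since $(I-V)\Psi=G\Psi$, the Cauchy--Schwarz inequality gives
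$\|\rho_0-V\rho_0V\|_1\leq2\sqrt w$. Therefore
\begin{equation}
 \eta\leq\|\rho-cI\|_1\leq h+2\sqrt w+\cp(V)+c\,(d-\dim V)
 \leq\cp(V)+6\tau ,
\end{equation}
and $6\tau\leq\eta/2$.

Each step costs at least $\min(1/d,\tau h/4)$, and the total cost is bounded.
The iteration must therefore stop.

\paragraph{Completion.}
When it stops, $b\Gamma\geq F\geq\max(|\Delta|,h)$. Now replace $\rho_0$ by the
true state $\rho$, a change of at most $h$ in trace norm. The family on $V$ then
has
\begin{equation}
 \ep_V\leq N(|\Delta|+h)\leq2Nb\Gamma .
\end{equation}
Each plane had capacity at most the cost of the step which produced it, so its
true capacity is at most $2h\leq2b\Gamma$. The true capacities sum to at least
$\Gamma-h\geq\Gamma/2$. Since $4Nb+N^2b\leq3N^2b=1/2$, condition (\ref{enough})
holds. Lemma~\ref{l1} extends the family on $V$ to a family on $\HS$ which is
consistent for $\rho$.

The branches of this family differ from the current $A$ by
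\begin{equation}
 \|\rho^{1/2}-V\Psi\|_2\leq\|S\rho^{1/2}\|_2+\|G\Psi\|_2\leq\sqrt h+\sqrt w .
\end{equation}
Together with (\ref{start}) and (\ref{book}) this gives
$\delta\leq(1+\sqrt2)(\sqrt h+\sqrt w)$. Hence $\delta^2\leq70h/\tau$, which
implies (\ref{goal}). This proves Theorem~\ref{t1}.

\subsection{Infinite Dimension}

Theorem~\ref{t2} is easier, because room is freely available. We may assume
$0<\ep<1/3$; otherwise the original or the trivial family will do. Put $f=3\ep$.
Given $t>0$, take a spectral projector $\Pi$ of $\rho$, of finite rank, with
$\Tr[\rho(I-\Pi)]\leq t$. Let $U_0,\ldots,U_n$ be the trap generated by $\Pi$ at
time 0. On the finite-dimensional space $V=U_n$, define a family which at time
$k$ agrees with the original one on $U_k$ and gives the label 1 to
$V\ominus U_k$. Its chain operators agree with the $K_\alpha$ on $\Pi$.

In $V^\perp$ choose orthogonal subspaces $G_+$ and $G_-$ of dimension
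$L\geq\dim\Pi$, and a copy of $\Pi$ inside $G_+$. Let the unitary $R$ rotate
$\Pi$ towards its copy through the angle $\arcsin\sqrt f$, and fix all vectors
orthogonal to both. Then $\|R-I\|_\infty\leq\sqrt{2f}$. The compression of
$R\rho\Pi R^\dagger$ to $V$ is $(1-f)\rho\Pi$. Its compression to $G_+$ has
trace $f\Tr(\rho\Pi)$, and it vanishes on $G_-$. Choose a basis of $G_+$ in which
the compression has constant diagonal, for instance the Fourier transform of an
eigenbasis. Pair it with a basis of $G_-$ to form $L$ planes.

The state $R\rho R^\dagger$ is within $t$ of $R\rho\Pi R^\dagger$ in trace norm.
For this state, therefore,
\begin{equation}
 \ep_V\leq\ep+2Nt,\qquad\sum_i\cp(G_i)\geq3\ep-2t,\qquad
 \cp(G_i)\leq f/L+t .
\end{equation}
For small $t$ and large $L$, Lemma~\ref{l1} gives an extension which is
consistent for $R\rho R^\dagger$. Replacing each of its projectors $P$ by
$R^\dagger PR$ gives a family consistent for $\rho$. Before this replacement its
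branches, computed with $\rho$, were within $2\sqrt t$ of the original ones. The
replacement moves them by at most $2\|R-I\|_\infty$. Thus
$\delta\leq2\sqrt{6\ep}+2\sqrt t\leq5\sqrt\ep$ for small $t$, proving
Theorem~\ref{t2}.

\subsection{Pure Initial State}

The proof of Theorem~\ref{t3} starts from L\"owdin's symmetric orthogonalization
\cite{low}. Finding orthogonal branches with the given weights is the
self-location problem of \cite{ssww}. We must also realize these branches by one
set of nearby projectors at each time.

Let $|\alpha\rangle$ be an orthonormal basis of an auxiliary space, indexed by
the histories with $p_\alpha=D(\alpha,\alpha)>0$. Define
$T|\alpha\rangle=K_\alpha\psi/\sqrt{p_\alpha}$, so that $T^\dagger T=Q$. For an
initial word $\gamma$ put $q_\gamma=\sum\sqrt{p_\alpha}\,|\alpha\rangle$, summed
over the histories which begin with $\gamma$. By (\ref{sums}),
$Tq_\gamma=K_\gamma\psi$. For the empty word this is a unit vector $q$ with
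$Tq=\psi$.

The isometry $TQ^{-1/2}$ is within $\theta$ of $T$, so it maps $q$ to a unit
vector within $\theta$ of $\psi$. A rotation in the span of these two vectors,
within $\theta$ of $I$, takes the first to the second. Composing, we obtain an
isometry $W$ with
\begin{equation}
 Wq=\psi,\qquad\|W-T\|_\infty\leq2\theta .
\end{equation}

Fix a time $k$. Let $E_a$ be the span of the $q_\gamma$ for which $\gamma$ has
length $k$ and last letter $a$. These subspaces are mutually orthogonal; let $E$
be their sum. Since $TE_a\subset P^k_a$, the compression of $Q$ to $E$ is block
diagonal. The isometry $J$ in the polar decomposition of $T|_E$ therefore maps
$E_a$ into $P^k_a$, and $\|J-W|_E\|_\infty\leq3\theta$. Let $\Pi_1$ and $\Pi_2$
project onto $JE$ and $WE$, and put
\begin{equation}
 X=WJ^\dagger+(I-\Pi_2)(I-\Pi_1)=I+(W-J)J^\dagger-\Pi_2(I-\Pi_1).
\end{equation}
Each of the last two terms has norm at most $3\theta$, so
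$\|X-I\|_\infty\leq6\theta<1$. Also $X^\dagger X$ acts as the identity on
$\Pi_1$. Hence the unitary $R_k=X(X^\dagger X)^{-1/2}$ satisfies
$\|R_k-I\|_\infty\leq12\theta$ and $R_kJ=W|_E$.

It follows that $P'^k_a=R_kP^k_aR_k^\dagger$ contains $WE_a$. For $\gamma$ of
length $k-1$ we have $q_\gamma=\sum_aq_{\gamma a}$, so
$P'^k_aWq_\gamma=Wq_{\gamma a}$. By induction $K'_\alpha\psi=Wq_\alpha$. These
vectors are orthogonal and have squared norms $p_\alpha$, which proves
Theorem~\ref{t3}.

\section{Applications}
\label{s6}

\subsection{A Spin at Three Times}

Let $\rho=I/d$ and $\HS=(\mathbb C^2\otimes\mathbb C^q)\oplus\mathbb C^{d-2q}$.
On the first summand use the spin components $S_z$, $S_x$, $S_z$ at three
successive times, with label 2 for the negative eigenvalue. On the second use
the trivial family. There are eight nonzero off-diagonal entries, each of
modulus $q/(4d)$, so $\ep=2q/d$.

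The histories $212$ and $222$ have the same branch $A_*$, with
$\|A_*\|_2^2=q/(4d)$. In a consistent family their branches must be orthogonal.
By Bessel's inequality, the squared distances from $A_*$ to two orthogonal
vectors add up to at least $\|A_*\|_2^2$. Every consistent family therefore has
\begin{equation}
 \delta^2\geq\ep/8 .
\end{equation}
As $q/d$ is arbitrary, the power of $\ep$ in Theorem~\ref{t1} is optimal.

Now take $q=1$, and suppose a consistent family has all its projectors within
$\theta<1$ of the given ones in operator norm. Then $P'^1_2$ has rank one. For
each of the two histories, $K'_\alpha-K_\alpha$ thus has rank at most two and
norm at most $3\theta$. The same inequality gives $36\theta^2\geq1/4$. So
$\theta\geq1/12$, although $\ep=2/d$ tends to zero. Theorem~\ref{t1} would
therefore be false in operator norm.

\subsection{A Weakly Polarized Spin}
\label{weak}

Let $\HS=\mathbb C^2\otimes\mathbb C^{d/2}$ and $\rho=(I+2\eta S_z)/d$, where
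$S_z$ has eigenvalues $\pm1/2$ and $0<\eta\leq1/2$. This $\eta$ agrees with the
one defined in Sec.~\ref{s2}. Use $S_x$ at the first time and $S_z$ at the
second. All four histories have weight $1/4$. Two distinct histories
$\alpha,\beta$ with the same final letter have $|D(\alpha,\beta)|=\eta/4$. Both
$\ep$ and the Dowker--Halliwell parameter thus equal $\eta$.

For any family, the term $I/d$ in $\rho$ contributes nothing to this entry,
because $\alpha$ and $\beta$ have different first letters. Consistency therefore
requires
\begin{equation}
 d^{-1}\Tr(K'_\alpha\,2S_z\,K'^\dagger_\beta)=0 ,
\end{equation}
whereas for the original family this quantity has modulus $1/4$. The
Cauchy--Schwarz inequality and $\rho\geq(1-\eta)I/d$ give
\begin{equation}
 \frac14\leq\frac{\|K'_\alpha-K_\alpha\|_2+\|K'_\beta-K_\beta\|_2}{\sqrt d}
 \leq\Big(\frac2{1-\eta}\Big)^{1/2}\delta\leq2\delta .
\end{equation}
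Thus, {\it in every even dimension there are families with arbitrarily small
interference which are at distance at least $1/8$ from every family consistent
for the same state.} No bound can hold uniformly over all density matrices, and
the factor $\eta^{-5}$ in Theorem~\ref{t1} cannot be replaced by anything of
smaller order than $\eta^{-1}$.

\subsection{Initial Conditions Given by a Projector}

The formulation of \cite{gr95} has no density matrices. An initial condition is
a projector $\Pi$, and conditioning on it amounts to taking $\rho=\Pi/\Tr\Pi$.
For these states the obstruction just found does not occur.

\begin{corollary}
For every $N$ and $\delta_0>0$ there is an $\ep_0>0$ with the following
property. In every finite dimension, and for every $\rho=\Pi/\Tr\Pi$, each
family of $N$ histories with $\ep\leq\ep_0$ is within distance $\delta_0$ of a
consistent family.
\end{corollary}

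\begin{proof}
Let $r=\Tr\Pi$ and $y=\ep+1/d$. We claim that one can achieve
$\delta^2\leq C'y^{1/6}$, with $C'$ depending only on $N$. We may assume
$y\leq1$. Theorem~\ref{t1} gives the claim if $r=d$ or $\eta\geq y^{1/6}$.
Otherwise $\eta<1$, which means that $r>d/2$ and $\eta=(d-r)/r$. Apply, with
$f=1$, the trap generated by $I-\Pi$ at time 0. Since $\sigma\leq I/r$, it has
$u\leq N\eta$. It yields a family on $\Pi$, at squared distance at most
$4N\eta$, with total interference at most $\ep+2N^2\eta$. On $\Pi$ the state is
uniform. Apply Theorem~\ref{t1} there and extend trivially to $I-\Pi$. This
gives $\delta^2\leq C''(y+\eta)$, and the claim follows.

The claim settles all $d$ above some $d_0(N,\delta_0)$. Up to unitary
equivalence, only finitely many choices of $d$, $\Pi$ and the $m_k$ remain. For
each of them the families form a compact set on which $\ep$ is continuous, so
small enough $\ep$ places a family within $\delta_0$ of the set where $\ep=0$.
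\end{proof}

\subsection{Quasi-Classical Frameworks}

Consider a sequence of systems with $d\to\infty$ and a fixed number of
coarse-grained histories. Suppose the state is given by a projector, or stays a
fixed distance from $I/d$. Any argument which shows that $\ep\to0$ now also
yields exactly consistent families with $\delta\to0$. For example, Gu \cite{gu}
gives conditions on local correlation functions under which $\ep\to0$ in
probability, for randomly chosen times and $\rho=I/d$. By (\ref{control}), the
exact families assign asymptotically the same probabilities as the approximate
ones, and their projectors agree with the coarse-grained ones in mean square.
For a fixed number of histories, this supplies the step left as plausible in
Sec.~V\,D of \cite{gr95}.

\section{Summary and Open Questions}
\label{s7}

\subsection{Summary}

In a large Hilbert space, an approximately consistent family can be made exactly
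consistent by a change of its projectors which is small in mean square. For
Griffiths' functional, and for any state bounded away from the maximally mixed
one, the distance is at most of order $\sqrt{\ep+1/d}$, and the square root is
necessary. When initial conditions are projectors, the suggestion of Dowker and
Kent holds uniformly over all dimensions and all initial conditions, with no
genericity assumption. When arbitrary density matrices are allowed, it cannot
hold uniformly.

\subsection{Open Questions}

The constant which follows from (\ref{const}) is of order $N^{O(n)}$, and we
have made no attempt to reduce it. Theorems~\ref{t2} and \ref{t3} have no
dependence on $N$. We do not know whether this dependence can be removed from
Theorem~\ref{t1}, whether the term $1/d$ can be dropped, or where between 1 and
5 the best exponent of $1/\eta$ lies.

The projectors of Theorem~\ref{t1} are close to the original ones, but they need
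not have the same ranks, and they need not be local when the original ones are.
It would be useful to know whether locality can be preserved.

Finally, we have treated simple histories with one decomposition of the identity
at each time, which is the setting of \cite{dk}. The corresponding problem for
branch-dependent histories, and for the generalized histories of \cite{gr95},
is not settled here.

\end{document}
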